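\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\tn}{\tilde{\nabla}}

\begin{document}
\title{Quaternionic-contact hypersurfaces and Nahm's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without twistor theory, of Duchemin's theorem that an
integrable real analytic quaternionic-contact manifold is a hypersurface in a
quaternionic manifold, with a quaternionic-K\"ahler metric on each side. We
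also show that analyticity is necessary, and that it is not automatic.
\end{abstract}

\maketitle

\section{Introduction}

The quaternionic hyperbolic metric on the unit ball of $\mathbb{H}^{n+1}$
blows up along the sphere $S^{4n+3}$. Its quaternionic structure nevertheless
continues across the sphere, and so does its Levi-Civita connection once a
simple pole has been removed. Duchemin \cite{Duc06} showed that this remains
true when the sphere is replaced by a curved quaternionic-contact manifold. The
purpose of this note is to derive his theorem from a single Cauchy problem.

Throughout, $n\geq 1$. When the indices $i,j,k$ occur together, they form a
cyclic permutation of $1,2,3$. A quaternionic structure on a vector space is a
triple $(I_1,I_2,I_3)$ with $I_i^2=-1$ and $I_iI_j=I_k$, and we put $I_0=1$.

\begin{defi}[\cite{Biq00}, \cite{Duc04}]
A distribution $H$ of codimension $3$ on $M^{4n+3}$ is quaternionic contact
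(QC) if it is locally the kernel of a triple of 1-forms
$\eta=(\eta_1,\eta_2,\eta_3)$ such that
$$d\eta_i|_H=g_H(I_i\cdot,\cdot)$$
for a positive definite metric $g_H$ and a quaternionic structure $(I_i)$ on
$H$. Such a triple is called admissible. The distribution is integrable if
there are vector fields $R_1,R_2,R_3$, the Reeb fields of $\eta$, with
$$\eta_i(R_j)=\delta_{ij},\qquad
(\iota_{R_i}d\eta_j+\iota_{R_j}d\eta_i)|_H=0 .$$
\end{defi}

Integrability is the vanishing of the vertical torsion of \cite{Duc04}. It is
automatic if $n\geq2$; see Lemma \ref{reeb}.

Let $\Q\subset End(TN)$ be locally spanned by a quaternionic structure. A
torsion-free connection preserving $\Q$ is called quaternionic, and $(N,\Q)$ is
a quaternionic manifold if it has one. For a 1-form $\vartheta$ on $N$, put
\begin{equation}\label{defa}
a^{\vartheta}_XY=\frac12\Big(\vartheta(X)Y+\vartheta(Y)X-\sum_{i=1}^3
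\big(\vartheta(I_iX)I_iY+\vartheta(I_iY)I_iX\big)\Big).
\end{equation}
A $\Q$-hermitian metric whose Levi-Civita connection is quaternionic is called
quaternionic-K\"ahler.

\begin{defi}
A QC-manifold $(M,H)$ embedded in $(N^{4n+4},\Q)$ is a QC-hypersurface if $H$
is the largest $\Q$-invariant subbundle of $TM$ and $\Q|_H$ is spanned by the
quaternionic structure of $H$. A metric $g$ on one side of $M$ has conformal
infinity $H$ if, in a collar with defining function $\rho$,
$$g\sim\frac{1}{\rho^2}\big(d\rho^2+\eta_1^2+\eta_2^2+\eta_3^2\big)
+\frac1\rho\, g_H .$$
This means that the difference tends to $0$ with $\rho$ in the coframe formed
by $d\rho/\rho$, the $\eta_i/\rho$, and $|\rho|^{-1/2}$ times a coframe of $H$.
\end{defi}

\begin{thm}[Duchemin]\label{main}
Let $(M^{4n+3},H)$, $n\geq1$, be a real analytic integrable QC-manifold. There
is a quaternionic manifold $(N^{4n+4},\Q)$ with the following properties.
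\begin{itemize}
\item[(i)] $M$ is a QC-hypersurface of $N$.
\item[(ii)] $M$ divides $N$ into two open sets $N^+$ and $N^-$, and $N-M$
carries a quaternionic-K\"ahler metric $g$ with conformal infinity $H$ on both
sides. It is positive definite on $N^+$ and has signature $(4,4n)$ on $N^-$.
\item[(iii)] Let $\nabla^g$ be the Levi-Civita connection of $g$. For every
defining function $\rho$ of $M$, the connection $\nabla^g-a^{-d\rho/\rho}$
extends to a smooth quaternionic connection on $N$.
\end{itemize}
\end{thm}

This is Theorem 1.1 of \cite{Duc06}, with two necessary corrections. First, the
factor $\frac12$ in (\ref{defa}) is missing there. The trace of
$a^\vartheta_X$ is $(2n+4)\vartheta(X)$ and the volume form of $g$ has a pole
of order $2n+4$, so no other multiple of $a$ satisfies (iii), even for the
ball. Second, analyticity does not appear in the statement in \cite{Duc06},
although it is assumed in Proposition 4.1 of that paper, on which the proof
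rests. The next result shows that the statement is false without it, and that
Theorem \ref{main} covers every case in which the conclusion holds.

\begin{thm}\label{sharp}
If a smooth QC-manifold satisfies the conclusions of Theorem \ref{main}, even
with (iii) required only on $N^+$, then it is real analytic in a suitable
atlas. For every $n\geq1$ there is a smooth integrable QC-manifold of dimension
$4n+3$ which is not real analytic in any atlas.
\end{thm}

The proof in \cite{Duc06} builds on the existence theorem for the
quaternionic-K\"ahler metric, due to Biquard \cite{Biq00} for $n\geq2$ and to
Duchemin \cite{Duc04} for $n=1$, which extends work of LeBrun \cite{LeB82}. On
that route one constructs the Biquard connection, studies its curvature to
obtain an integrable CR twistor space, embeds this space in a complex contact
manifold, deforms rational curves in it, and analyses the inverse twistor
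transform along the curves where it degenerates. Marchiafava, Ornea and
Pantilie \cite{MOP09} obtain a general embedding theorem for CR quaternionic
manifolds, also by twistor methods.

None of these steps is used here, and the existence of the metric is proved
along with the rest. We lift the Reeb fields to the bundle $P$ of admissible
triples and let them evolve by Nahm's equations. They carry the tautological
1-forms of $P$ along, and the differentials of these forms are the K\"ahler
forms of a hyperk\"ahler cone in which $P$ is the null cone. Nothing
degenerates along $P$. The manifold $N$ is the quotient of the cone, and the
poles in (ii) and (iii) come from dividing by the squared length of the Euler
field. Beyond basic differential geometry, we need only the
Cauchy--Kovalevskaya theorem and Grauert's theorem that a real analytic
manifold has an analytic Riemannian metric \cite{Gra58}.

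Several ingredients have earlier sources. Nahm's equations for vector fields
were introduced in dimension $4$ by Ashtekar, Jacobson and Smolin \cite{AJS88},
and Biquard \cite{Biq15} used them there to replace a twistor construction of
folded hyperk\"ahler metrics. Describing a hyperk\"ahler metric by a family of
closed degenerate 2-forms goes back to Gindikin \cite{Gin86} and to
\cite{HKLR87}. The quotient of a hyperk\"ahler cone is Swann's construction
\cite{Swa91}. For $n=0$, Marugame \cite{Mar23} starts from LeBrun's metric and
shows that its Swann cone extends across the boundary; we go in the opposite
direction. What we add is the Cauchy problem of Section \ref{cone}, which
produces the cone directly from $H$ in every dimension.

Section \ref{qc} prepares the initial data, Section \ref{cone} constructs the
cone, and Section \ref{quotient} completes the proof of Theorem \ref{main}.
Section \ref{analytic}, which is not needed for that proof, is devoted to
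Theorem \ref{sharp}.

\section{QC geometry}\label{qc}

For a triple $\beta=(\beta_1,\beta_2,\beta_3)$ of forms or vector fields and
$v\in\C^3$, we write $\beta_v=\sum v_i\beta_i$, and likewise for objects with
two indices. The scalar and vector products are extended bilinearly to $\C^3$,
whose standard basis is $(e_i)$. For triples of 1-forms we put
$(\kappa\times\eta)_i=\kappa_j\wedge\eta_k-\kappa_k\wedge\eta_j$.

\subsection{Reeb fields}

An admissible triple determines $g_H$ and $(I_i)$, and satisfies
$(d\eta_v|_H)^{2n}=(v\cdot v)^n(d\eta_1|_H)^{2n}$. It follows that the
admissible triples at a point form one orbit of $G=\R_+\times SO(3)$. They form
a principal $G$-bundle $\pi:P\to M$, which is analytic when $H$ is.

The following facts are from \cite{Biq00} and \cite{Duc04}. We include a proof
for completeness.

\begin{lm}\label{reeb}
The Reeb fields of $\eta$ are unique. If they exist for $\eta$, they exist for
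every admissible triple on the same open set, and their span $W$ depends only
on $g_H$. They always exist if $n\geq2$.
\end{lm}

\begin{proof}
For vector fields $R_i$ dual to $\eta$, put $b_{ij}=\iota_{R_i}d\eta_j|_H$.
Since $w_i=d\eta_i|_H$ is nondegenerate, there is exactly one choice with
$b_{ii}=0$ for each $i$. We make this choice; it gives Reeb fields if and only
if $b$ is skew. In that case, differentiation shows that $A\eta$ has Reeb
fields $AR$ for any function $A$ with values in $SO(3)$. Similarly, for $f>0$,
the triple $f\eta$ has Reeb fields $f^{-1}(R_i-I_ir)$, where $r\in H$ is given
by $g_H(r,\cdot)=d\log f|_H$.

Now let $n\geq2$, and extend $w_i$ and $b_{ij}$ by zero on the span of the
$R_i$. For $v=e_j+\ii\,e_k$, the form $w_v$ has type $(2,0)$ for $I_i$, so
$w_v^{n+1}=0$. Hence
$$(d\eta_v)^{n+1}\equiv(n+1)\sum_{l=1}^3\eta_l\wedge b_{lv}\wedge w_v^n$$
modulo the ideal generated by the products of two of the $\eta_l$.
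Differentiating and restricting to $H$ gives
$\sum_l w_l\wedge b_{lv}\wedge w_v^n=0$. As $w_v^n$ is a nonzero form of top
holomorphic degree, this says that $\overline{w_v}\wedge b_{vv}^{0,1}=0$. The
rank of $\overline{w_v}$ is $2n\geq4$, so $b_{vv}$ has type $(1,0)$. But
$b_{vv}=\ii\,(b_{jk}+b_{kj})$ is purely imaginary, so it vanishes.
\end{proof}

\subsection{The bundle of admissible triples}

From now on, until the end of Section \ref{quotient}, $H$ is analytic and
integrable. We fix a global analytic $g_H$, for instance the one with the same
volume density on $H$ as an analytic Riemannian metric of $M$. We extend $g_H$
and the forms $w_i$ by zero on $W$.

The bundle $P$ carries a tautological triple of 1-forms $\theta$. A local
admissible triple $\eta$ with metric $g_H$ gives fibre coordinates $(s,A)\in G$
in which $\theta=sA\eta$. The function $s$ and the triple of 2-forms
$\hat w=sAw$ do not depend on $\eta$. Put $\sigma_0=ds/s$. Let $K_0,\dots,K_3$
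be the generators of the action of $G$, normalized by
$$\Lie_{K_0}\theta=\theta,\qquad \Lie_{K_i}\theta=e_i\times\theta .$$
The next identity is the first structure equation of QC geometry; compare
\cite{MS17}.

\begin{lm}\label{structure}
There is a unique triple $\sigma$ of 1-forms on $P$ such that
\begin{equation}\label{str}
d\theta=\hat w+\sigma_0\wedge\theta+\sigma\times\theta .
\end{equation}
The forms $\sigma_0,\dots,\sigma_3$ are analytic and dual to $K_0,\dots,K_3$.
\end{lm}

\begin{proof}
We first solve $d\eta=w+\kappa\times\eta$ on $M$. On $H\times H$ the equation
holds already. On $W\times H$ it reads $b_{ii}=0$ and
$\kappa_k|_H=b_{ji}=-b_{ij}$, which is solvable by integrability. On
$W\times W$, if $\kappa|_W=B\eta$, then $\kappa\times\eta$ has matrix
$(\operatorname{tr}B)1-B^{T}$ in the basis $(\eta_j\wedge\eta_k)$, and this is
an invertible linear function of $B$. So there is a unique solution $\kappa$.

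Define $\sigma'$ by $dA\,A^{-1}y=\sigma'\times y$ for $y\in\R^3$. Then
$\sigma=\sigma'+A\kappa$ satisfies (\ref{str}) and has the stated values on the
$K_l$. The same linear algebra shows that $\sigma\times\theta=0$ forces
$\sigma=0$. Hence $\sigma$ is unique, and therefore global.
\end{proof}

Let $V_1,V_2,V_3$ be the vector fields on $P$ which project into $W$, are
annihilated by $\sigma_0,\dots,\sigma_3$, and satisfy
$\theta_i(V_j)=s\delta_{ij}$. By uniqueness, an element $\gamma=(\lambda,A)$ of
$G$ satisfies $\gamma^*\sigma=A\sigma$, so that
\begin{equation}\label{equiv}
\gamma^*\theta=\lambda A\theta,\qquad \gamma^*V=AV .
\end{equation}
Contracting (\ref{str}) gives, for all $u,v\in\C^3$,
\begin{equation}\label{init}
\iota_{V_u}d\theta_v=-s\big((u\cdot v)\,\sigma_0+\sigma_{u\times v}\big).
\end{equation}

\section{The hyperk\"ahler cone}\label{cone}

\subsection{Triples of symplectic forms}

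Hyperk\"ahler metrics may be indefinite in what follows. We recall a standard
criterion (see \cite{Gin86}, \cite{HKLR87}).

\begin{lm}\label{triple}
Let $\Omega_1,\Omega_2,\Omega_3$ be symplectic forms on a $4m$-manifold such
that $(\Omega_j+\ii\,\Omega_k)^{m+1}=0$ for all $(i,j,k)$. Then
$\Omega_i=\tg(I_i\cdot,\cdot)$ for a unique hyperk\"ahler structure
$(\tg,I_1,I_2,I_3)$.
\end{lm}

\begin{proof}
Regard $\Omega_i$ as the map $X\mapsto\iota_X\Omega_i$. We must take
$I_i=\Omega_k^{-1}\Omega_j$. The kernel of
$\Omega_j+\ii\,\Omega_k=\Omega_k(I_i+\ii)$ has dimension at least $2m$, and
$I_i$ is real, so $I_i^2=-1$. Together with $I_3I_2I_1=1$, this shows that
$(I_i)$ is a quaternionic structure.

Since $\Omega_iI_i=\Omega_iI_jI_k=\Omega_kI_k$, the bilinear form
$\tg=-\Omega_iI_i$ does not depend on $i$. The forms $\Omega_iI_j=\Omega_k$ and
$\Omega_iI_k=-\Omega_j$ are skew, hence
$$\Omega_i(I_iX,Y)=\Omega_i(X,I_kI_jY)=\Omega_i(I_iY,X),$$
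and $\tg$ is symmetric. Finally, the $(0,1)$-space of $I_i$ is the kernel of a
closed form, so it is involutive. Thus each $(\tg,I_i)$ is K\"ahler.
\end{proof}

\subsection{Nahm's equations}

We now let $V$ and $\theta$ depend on a real parameter $t$. Write $d_P$ for the
differential on $P$ at fixed $t$, and $\omega_i=d_P\theta_i$. Consider the
system
\begin{equation}\label{nahm}
\partial_tV_i=[V_j,V_k],\qquad
\partial_t\theta_i=\alpha_i:=\tfrac12\big(\iota_{V_j}\omega_k
-\iota_{V_k}\omega_j\big),
\end{equation}
with the $V$ and $\theta$ of Section \ref{qc} as initial values.

The system is in Cauchy--Kovalevskaya form, so its power series solution in $t$
converges near each point of $P\times\{0\}$. It is invariant under the
substitutions $(V,\theta)\mapsto(AV,\lambda A\theta)$, so every term of the
series satisfies (\ref{equiv}). We therefore get an analytic solution,
satisfying (\ref{equiv}), on a $G$-invariant set
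$$\tN=\{(p,t)\in P\times\R\, ,\ |t|<\varepsilon(\pi(p))\},$$
where $\varepsilon$ is a positive continuous function on $M$. We shall decrease
$\varepsilon$ when needed. On $\tN$, which has dimension $4n+8$, put
$$\Omega_i=d\theta_i=\omega_i+dt\wedge\alpha_i .$$

At $t=0$, equation (\ref{init}) gives $\alpha_i=-s\sigma_i$. With
$\theta_0=-s\,dt$ and $V_0=-\partial_t$, equation (\ref{str}) becomes
$$\Omega_i=\hat w_i+\sigma_0\wedge\theta_i+\theta_0\wedge\sigma_i
+\sigma_j\wedge\theta_k+\theta_j\wedge\sigma_k .$$
So at the points where $t=0$ we have $\Omega_i=\tg(I_i\cdot,\cdot)$, where
\begin{equation}\label{t0}
\begin{gathered}
\tg=s\,g_H+\sum_{l=0}^3(\sigma_l\otimes\theta_l+\theta_l\otimes\sigma_l),\\
I_iK_0=K_i,\qquad I_iV_0=V_i ,
\end{gathered}
\end{equation}
and where $(I_i)$ acts on the common kernel of the $\sigma_l$ and $\theta_l$,
which is a copy of $H$, by the quaternionic structure of the triple $p$. This
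metric has signature $(4n+4,4)$.

\begin{prop}\label{hk}
For $\varepsilon$ small, the $\Omega_i$ are the K\"ahler forms of a
hyperk\"ahler structure $(\tg,I_i)$ on $\tN$, equal to (\ref{t0}) at $t=0$.
\end{prop}

\begin{proof}
Split $\iota_{V_u}\omega_v$, as a bilinear function of $(u,v)$, into its trace,
skew and trace-free symmetric parts:
$$\iota_{V_u}\omega_v=(u\cdot v)\,\alpha_0+\alpha_{u\times v}+C(u,v).$$
By (\ref{init}), $C=0$ at $t=0$. We claim that $C=0$ everywhere.

Let $(f_1,f_2,f_3)$ be an oriented orthonormal basis of $\R^3$, and put
$u=\ii\,f_1$ and $v=f_2+\ii\,f_3$. Then $u\times v=v$ and
$u\cdot v=v\cdot v=0$, so
$$\iota_{V_v}\omega_v=C(v,v),\qquad \iota_{V_u}\omega_v=\alpha_v+C(u,v).$$
By (\ref{nahm}) and Cartan's formula,
$$\partial_tV_v=[V_u,V_v],\qquad
\partial_t\omega_v=d_P\alpha_v=\Lie_{V_u}\omega_v-d_PC(u,v).$$
Therefore
$$\partial_t\,C(v,v)=\Lie_{V_u}C(v,v)-\iota_{V_v}d_PC(u,v).$$
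The values $C(v,v)$, for all such $v$, determine the trace-free symmetric form
$C$. So $C=O(t^r)$ implies $C=O(t^{r+1})$, and the claim follows by
analyticity.

We now have $\alpha_v=\iota_{V_u}\omega_v$, and in particular
$\alpha_v(V_u)=0$. This means that the complex vector field $Z=\partial_t-V_u$
satisfies $\iota_Z\Omega_v=0$. As $\Omega_v$ is closed,
$$\Lie_Z(\Omega_v^{\,n+3})=0 .$$
At $t=0$, the form $\Omega_v$ has type $(2,0)$ on a space of complex dimension
$2n+4$, so $\Omega_v^{n+3}$ vanishes there. By the last equation it vanishes to
all orders in $t$, hence identically. The forms $\Omega_x$, for $x$ in the unit
sphere of $\R^3$, are nondegenerate at $t=0$, and this condition is open and
$G$-invariant. Lemma \ref{triple} now applies with $m=n+2$.
\end{proof}

\subsection{The Euler field}

By (\ref{equiv}) and the uniqueness in Lemma \ref{triple}, the element
$(\lambda,A)$ of $G$ multiplies $\tg$ by $\lambda$ and rotates the $I_i$ by
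$A$. In particular, $G$ preserves the Levi-Civita connection $\tn$ of $\tg$.

\begin{prop}\label{euler}
On $\tN$ we have $K_l=I_lK_0$ and $\tn K_l=\frac12I_l$ for $0\leq l\leq3$. The
function $\mu=\tg(K_0,K_0)$ satisfies $d\mu=\tg(K_0,\cdot)$ and
$\mu=-st+O(t^2)$.
\end{prop}

\begin{proof}
Both $K_0$ and $K_i$ preserve $I_i$, so $K_i-I_iK_0$ is holomorphic for $I_i$.
By (\ref{t0}) it vanishes on the real hypersurface $t=0$, hence everywhere.

Next, $\tg(K_0,\cdot)=-\iota_{K_i}\Omega_i$ is closed, because $K_i$ preserves
$\Omega_i$. Together with $\Lie_{K_0}\tg=\tg$, this gives $\tn K_0=\frac12$,
whence $\tn K_l=\frac12I_l$ and $d\mu=\tg(K_0,\cdot)$. At $t=0$, formula
(\ref{t0}) gives $\mu=0$ and $d\mu=\theta_0=-s\,dt$.
\end{proof}

\section{Embedding in a quaternionic manifold}\label{quotient}

\subsection{Connections on the quotient}

Let $N=\tN/G$, a neighbourhood of $M=M\times\{0\}$ in $M\times\R$, and write
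$\pi:\tN\to N$ for the projection. The vertical bundle $\V$ is spanned by the
$I_lK_0$, so it is stable under the $I_i$. Each point of $\tN$ thus gives a
quaternionic structure on the tangent space of $N$ below it. Its span $\Q$ does
not depend on the point of the fibre.

Call a \emph{scale} a nowhere vanishing function $f$, defined above an open
subset of $N$, such that $K_0f=f$ and $K_if=0$. Thus $s$ is a scale, and so is
$\mu$ where it does not vanish. For a scale $f$, the distribution
$$D^f=\bigcap_{l=0}^3\ker(df\circ I_l)$$
is a complement to $\V$, stable under $G$ and under the $I_i$. Let $X^f$ be the
lift to $D^f$ of a vector field $X$ on $N$, and define
$$\nabla^f_XY=\pi_*\big(\tn_{X^f}Y^f\big).$$

\begin{lm}\label{scale}
The connection $\nabla^f$ is quaternionic. For a nowhere vanishing function
$\phi$ on the base, $\nabla^{\phi f}=\nabla^f+a^{-d\phi/\phi}$.
\end{lm}

\begin{proof}
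The connection is well defined because $G$ preserves $\tn$, and it is
torsion-free because $\tn$ is. A section $J$ of $\Q$ lifts to an endomorphism
$\tilde J=\sum x_iI_i$ with $(JY)^f=\tilde JY^f$. Hence $\nabla^f_XJ$ is induced
by $\sum(X^fx_i)I_i$, and lies in $\Q$.

Put $\vartheta=d\phi/\phi$. Evaluating the forms $d(\phi f)\circ I_l$ shows that
\begin{equation}\label{lift}
X^{\phi f}=X^f+Z_X,\qquad Z_X=-\vartheta(X)K_0+\sum_{i=1}^3\vartheta(I_iX)K_i .
\end{equation}
Since $X^f$ is $G$-invariant, $\tn_{K_l}X^f=\tn_{X^f}K_l=\frac12I_lX^f$. So,
modulo $\V$, we have $\tn_{Z_X}Z_Y\equiv0$ and
$$\tn_{Z_X}Y^f\equiv\tn_{Y^f}Z_X\equiv
-\frac12\Big(\vartheta(X)Y^f-\sum_{i=1}^3\vartheta(I_iX)I_iY^f\Big).$$
Expanding $\tn_{X^f+Z_X}(Y^f+Z_Y)$ gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The connection $\nabla^s$ is defined on all of $N$, so $(N,\Q)$ is a
quaternionic manifold. The function $\rho=-\mu/s=t+O(t^2)$ descends to $N$.
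After decreasing $\varepsilon$, we have $\partial_t\rho>0$, so $\rho$ is a
defining function of $M$. Put $N^\pm=\{\pm\rho>0\}$, and let
$$h(X,Y)=s^{-1}\,\tg(X^s,Y^s),$$
which is a smooth tensor on $N$. At $t=0$, formula (\ref{t0}) gives
$\theta_0\circ I_i=-\theta_i$ and $D^s=\bigcap_l\ker\sigma_l$. Let $\eta$ be a
local admissible triple with metric $g_H$, and use the section $(\eta,t)$ of
$\tN$ to get a basis $(I_i)$ of $\Q$. Then, on $TN|_M$,
\begin{equation}\label{bdy}
d\rho\circ I_i=\eta_i,\qquad h=g_H .
\end{equation}

(i) By (\ref{bdy}), the largest $\Q$-invariant subbundle of $TM$ is $H$. By
(\ref{t0}), the $I_i$ restrict to the quaternionic structure of $H$.

(ii) Where $\mu\neq0$, Proposition \ref{euler} gives $D^\mu=\V^\perp$. Define a
$\Q$-hermitian metric on $N-M$ by
$$g(X,Y)=-\mu^{-1}\,\tg(X^\mu,Y^\mu).$$
The function $\mu$ is constant along $D^\mu$, and $(\nabla^\mu_XY)^\mu$ is the
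orthogonal projection of $\tn_{X^\mu}Y^\mu$ onto $D^\mu$. Hence
$\nabla^\mu g=0$. By Lemma \ref{scale}, $\nabla^g=\nabla^\mu$ and $g$ is
quaternionic-K\"ahler.

We have $\tg(K_l,K_m)=\mu\delta_{lm}$, and $\tg$ has signature $(4n+4,4)$. So
$D^\mu$ is positive definite where $\mu<0$ and has signature $(4n,4)$ where
$\mu>0$. Thus $g$ is positive definite on $N^+$ and has signature $(4,4n)$ on
$N^-$.

Now apply (\ref{lift}) with $f=s$ and $\phi=-\rho$. The decomposition
$X^s=X^\mu-Z_X$ is orthogonal, which gives the exact formula
$$g=\frac{1}{\rho^2}\Big(d\rho^2+\sum_{i=1}^3(d\rho\circ I_i)^2\Big)
+\frac1\rho\,h .$$
In the coframe used to define the conformal infinity, a smooth 1-form has size
$O(|\rho|^{1/2})$. So by (\ref{bdy}), $g$ has conformal infinity $H$ on both
sides, with an error $O(|\rho|^{1/2})$.

(iii) Since $\mu=-\rho s$, Lemma \ref{scale} gives
$$\nabla^g-a^{-d\rho/\rho}=\nabla^s .$$
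Any other defining function is $\phi\rho$ with $\phi$ smooth and nowhere zero,
and for it we obtain $\nabla^{s/\phi}$ instead. These are smooth quaternionic
connections on $N$. \qed

\subsection{Example}

Let $\beta_i$ be primitives of the K\"ahler forms of a positive definite
hyperk\"ahler manifold $M'$, and take $\eta_i=dy_i+\beta_i$ on $M'\times\R^3$.
The $V_i$ commute, and (\ref{nahm}) is solved by $V(t)=V$ and
$\theta(t)=\theta-ts\sigma$. Then $\rho=t$ and
$$g=t^{-2}\big(dt^2+\eta_1^2+\eta_2^2+\eta_3^2\big)+t^{-1}g_H .$$
These are Alexandrov's metrics, discussed in \cite[\S4.3]{Duc06}. For
$M'=\mathbb{H}^n$ one finds the hyperbolic metric in horospherical coordinates.

\section{Analyticity}\label{analytic}

This section proves the two assertions of Theorem \ref{sharp}. For conformal
3-manifolds, the analogue of the first is due to LeBrun \cite{LeB84}; see also
\cite{Mar23}.

\subsection{Analyticity is necessary}

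We use two standard facts about a quaternionic manifold $N$ of dimension at
least $8$. Any two quaternionic connections differ by some $a^\vartheta$
\cite{Sal86}. Also, $N$ has an analytic atlas in which $\Q$ is analytic,
because its twistor space is a complex manifold \cite{Sal86} and $N$ is an open
set of real points in Kodaira's space of rational curves \cite{Kod62}. By (i),
it is enough to show that $M$ is an analytic hypersurface in this atlas.

On a small coordinate ball $B$ centred on $M$, choose an analytic quaternionic
connection $\nabla^0$. Adding a suitable $a^\vartheta$, we may assume that it
preserves the coordinate volume form $\nu$. On the connected set
$B^+=B\cap N^+$, write $\operatorname{vol}_g=u^{-(2n+4)}\nu$. Taking traces
shows that $\nabla^g=\nabla^0+a^{-du/u}$. By (iii), $u/\rho$ is then smooth and
positive up to $M$.

Put $\beta=u^{-1}g^{-1}$. By (\ref{defa}), the equation $\nabla^gg^{-1}=0$
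takes the form
$$\nabla^0_X\beta=\sum_{l=0}^3I_lX\odot I_lZ\qquad\text{for all }X,$$
for some vector field $Z$. Eliminating $Z$ gives a linear first order system
for the hermitian bivector $\beta$, with coefficients analytic on $B$.

The symbol of this system is injective at every complex covector $\xi\neq0$.
Indeed, write $TN\otimes\C=E\otimes\C^2$, so that hermitian bivectors form
$\Lambda^2E$. Up to a constant, the right side above is
$x_1\wedge z_2-x_2\wedge z_1$, where $X=(x_1,x_2)$ and $Z=(z_1,z_2)$. If
$Z\neq0$, this has rank at least $2n+1>1$ as a function of $X$, so it cannot be
of the form $\xi(X)\beta$.

By the Nullstellensatz, the system is therefore of finite type (see
\cite{Spe69}). That is, after shrinking $B$, a sufficiently high jet $J$ of
$\beta$ satisfies $dJ=\Gamma J$, with $\Gamma$ analytic on $B$. Integrating
along segments issuing from points of $B^+$ shows that $\beta$ is analytic and
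extends analytically to $B$. So $\det\beta=u^4$ extends to an analytic function
$F$. If $x$ is a coordinate with $\partial_xu\neq0$ on $M$, then
$\partial_x^3F=0$ and $\partial_x^4F\neq0$ on $M$. Hence $M$ is analytic. \qed

\subsection{A structure which is not analytic}

We use the generalized Gibbons--Hawking ansatz \cite{PP88}, with a
superposition of monopoles as in \cite{CP02}. Let
$x=(x^0,\dots,x^{n+1})\in(\R^3)^{n+2}$ and $\tau\in\R^{n+2}$. An element $\ell$
of $\R^{n+2}$ defines a map $x\mapsto\ell x=\sum\ell_px^p$ to $\R^3$. Given a
signed measure $m$ on $\R^{n+2}$, put
$$\mu=\int|\ell x|\,dm,\quad U_{pq}=\int\frac{\ell_p\ell_q}{|\ell x|}\,dm,\quad
F_p=-\int\ell_p\,\ell^*\Big({*d}\frac1{|\cdot|}\Big)\,dm .$$
The $F_p$ are closed. Let $\psi_p=d\tau_p+A_p$, where $dA_p=F_p$. Wherever $U$
is invertible, the forms
$$\Omega_i=\sum_p\psi_p\wedge dx^p_i+\sum_{p,q}U_{pq}\,dx^p_j\wedge dx^q_k$$
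are closed, as one checks for each $\ell$ separately. They are the K\"ahler
forms of
$$\tg=\sum_{p,q}\big(U_{pq}\,dx^p\cdot dx^q+(U^{-1})^{pq}\psi_p\psi_q\big).$$
Let $K_0$ be the lift to $\bigcap\ker\psi_p$ of the Euler field in $x$. By
homogeneity $\Lie_{K_0}\tg=\tg$, and $\tg(K_0,\cdot)=d\mu$ and
$\tg(K_0,K_0)=\mu$. So $\tn K_0=\frac12$. The fields $K_l=I_lK_0$ then generate
a local action of $G$, and the forms $\theta_i=\tg(K_i,\cdot)$ transform as in
(\ref{equiv}) and satisfy $d\theta_i=\Omega_i$.

\medskip
\emph{The measure.} Put $z=x^0-x^1-\dots-x^{n+1}$, and choose $m$ so that
$\mu=\mu_0+\varphi$, where
$$\mu_0=\sum_{p\geq1}|x^p|-|x^0|,\qquad
\varphi=\int_0^\infty c(r)\,|rx^0+z|\,dr,$$
and $c(r)=e^{-(\log r)^2}\sin(2\pi\log r)$. This is Stieltjes' function: $cr^d$
is integrable, with integral zero, for every integer $d$. We work near the
point $x_*$ given by $x^0=e_1$ and $x^p=e_1/(n+1)$ for $p\geq1$. At this point
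$z=0$, $\mu_0=0$ and $d\mu_0\neq0$.

On the set $z\cdot x^0\geq-\frac12|z||x^0|$, we have
$|rx^0+z|\geq\frac12r|x^0|$. So there the terms of $\mu$, $U$ and $F$ involving
$c$ can be differentiated under the integral any number of times. At $z=0$,
each derivative of an integrand is $c$ times a Laurent polynomial in $r$. Hence
these terms vanish to infinite order at $z=0$. Multiply them by a cutoff
function of the angle between $z$ and $x^0$, supported inside that set and
equal to $1$ where $z\cdot x^0\geq-\frac14|z||x^0|$. They become smooth in a
full neighbourhood of $x_*$. Since
$$\mu_0\geq|x^0-z|-|x^0|\geq-z\cdot x^0/|x^0|,$$
the cutoff changes nothing on $\{\mu\leq0\}$ near $x_*$.

The hyperk\"ahler structure is thus smooth on $\{\mu\leq0\}$ up to the boundary
$P=\Sigma\times\R^{n+2}$, where $\Sigma$ is the hypersurface $\mu=0$ of
$(\R^3)^{n+2}$. It has signature $(4n+4,4)$, because
$U(x_*)=\operatorname{diag}(-1,n+1,\dots,n+1)$.

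\medskip
\emph{The QC structure.} The span $\V$ of the $K_l$ is totally null along $P$
and tangent to $TP=K_0^\perp$. Let $M\subset P$ be a small transversal to $\V$
above $x_*$, and put $\eta=\theta|_M$. The kernel $H$ of $\eta$ is isomorphic
to $\V^\perp/\V$, which is quaternionic and positive definite. So $H$ is a
smooth QC distribution and $\eta$ is admissible.

Choose $T$ orthogonal to $H$ and to the $K_i$, with $\tg(T,K_0)=1$. Then $I_iT$
is tangent to $P$. Its projection $R_i$ to $TM$ along $\V$ satisfies
$\eta_j(R_i)=\delta_{ij}$ and $d\eta_j(R_i,X)=\tg(I_jI_iT,X)$ for $X\in H$.
Hence $H$ is integrable. The triple $\theta$ identifies $P$ locally with the
bundle of admissible triples of $M$.

\medskip
\emph{It is not analytic.} Suppose that $H$ is analytic in some atlas. An
integrable QC structure has a canonical Cartan connection
(\cite[\S4.3.3]{CS09}, \cite{MS17}). It is obtained by differentiation and
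linear algebra, so it is analytic too. An infinitesimal automorphism of $H$
lifts to a vector field preserving this connection. The components $J$ of the
lift solve an analytic system $dJ=\Gamma J$, so they are analytic.

This applies to the automorphisms induced by the $\partial_{\tau_p}$. Therefore
the functions $x^p_i=-\theta_i(\partial_{\tau_p})$ are analytic on $P$. They
define a submersion onto $\Sigma$, so $\Sigma$ is analytic. The function
$\mu_0|_\Sigma=-\varphi|_\Sigma$ is then analytic and flat at $x_*$, hence zero.
So near $x_*$ we have $\Sigma=\{\mu_0=0\}$, and $\varphi$ vanishes on this set.

On $\{\mu_0=0,\ x^0=e_1\}$, the map $z$ is a submersion wherever $x^1$ and
$x^2$ are not parallel. Thus $\int c(r)|re_1+z|\,dr$ vanishes on a nonempty
open set of $z\in\R^3$. This function is continuous, and analytic off a ray, so
it is identically zero. But its second derivative along the ray $z=-ye_1$,
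$y>0$, is $2c(y)$. This contradiction completes the proof of Theorem
\ref{sharp}. \qed

\section{Final remarks}

In the proof of Theorem \ref{main}, analyticity serves only to solve
(\ref{nahm}) and to pass from identities between power series in $t$ to
identities on $\tN$. For a smooth integrable QC structure, the proof of
Proposition \ref{hk} still applies to the formal solution of (\ref{nahm}).
Theorem \ref{sharp} shows that this formal solution cannot always be realized
on both sides of $M$.

\end{document}
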